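\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\title{A short proof that the square lattice does not recover from forest fires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In self-destructive percolation, the infinite clusters of a site percolation of density $p$ are closed, and every closed site then receives an independent chance $\delta$ to open. Kiss, Manolescu and Sidoravicius proved that on $\Z^2$ there is a $\delta>0$ for which the resulting configuration has no infinite cluster, whatever the value of $p>p_c$.

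We give a short proof of this theorem and of the crossing estimate behind it. Earlier proofs analyse an optimal path through the burnt region. We consider instead a minimal cutset of the burnt cluster together with its boundary. The required local structure then follows from connectivity alone, and one recursive inequality bounds its probability.
\end{abstract}

\maketitle

\section{Introduction}

Self-destructive percolation, due to van den Berg and Brouwer \cite{BB04}, describes a single fire followed by a period of regrowth. Start from site percolation of density $p$ on an infinite graph and close all infinite clusters. Then give each closed site an independent chance $\delta$ to open. Let $\theta(p,\delta)$ be the probability that the origin ends up in an infinite cluster.

Just above the critical point $p_c$ the fire removes a set of small density, so one might guess that a small $\delta$ repairs the damage. This is so on non-amenable unimodular transitive graphs \cite{AST} and for bond percolation in high dimensions \cite{ADKS}. Van den Berg and Brouwer conjectured that the plane behaves differently. They showed that a positive $\delta$ is needed for each fixed $p>p_c$, and van den Berg and de Lima \cite{BL} gave a lower bound linear in $p-p_c$. The conjecture was settled by Kiss, Manolescu and Sidoravicius \cite{KMS}, whose theorem for site percolation on $\Z^2$ we reprove here.

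\begin{thm}\label{thm:main}
For some $\delta>0$, the equality $\theta(p,\delta)=0$ holds for every $p>p_c$.
\end{thm}

The proof in \cite{KMS} has a geometric part and a counting part. The geometric part selects a path that crosses the burnt region using as few regrown sites as possible. A planar analysis of the two sides of this path produces six arms around the regrown sites, possibly with a defect, or four arms near the boundary. The counting part sums over the positions of these sites, using minimal spanning trees, a binary tree of mergers and an enumeration of decorated trees.

The closest later work is that of van den Berg and Nolin \cite[Section 5]{BN}, on the triangular lattice. They keep the geometric picture of optimal paths and defective arms, and replace the summation by an induction on a six-arm event whose definition includes the regrown sites. A strategy related to \cite{KMS} has also been applied to loop soups \cite{GNQ}.

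The main new point here is to dispense with the optimal path. We show directly that a critical crossing cluster, thickened by its boundary, still contains a crossing after a sparse random set is deleted. If it does not, the deleted set contains a minimal cutset. Around a site of that cutset, any annulus which avoids the cutset is crossed by two different components of the thickened cluster. The geometric part then takes three short steps and uses no planar topology. For the counting part we use one recursive inequality, obtained by looking at the farthest site of the cutset. The deduction of Theorem~\ref{thm:main} needs neither half-plane arm events nor a comparison between different values of $\delta$.

The decisive fact that six arms have exponent larger than $2$, and the use of the boundary of the burnt cluster, come from \cite{KMS}. The idea of an induction on an event that includes the regrown sites comes from \cite{BN}, and Proposition~\ref{prop:count} is a stripped-down instance of it. Keeping the initial crossing in a smaller rectangle also appears in \cite[Theorem 5.5]{BN}. No result of these two papers is used in our proofs. We rely only on classical facts about ordinary percolation, which are inputs to \cite{KMS} as well: planar duality, the RSW theorem, the Harris and Reimer inequalities, and the arm estimates of Proposition~\ref{prop:arms}.

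\begin{rem}
As in \cite{KMS}, the proof is written for site percolation on $\Z^2$. The lattice matters only through its bounded local geometry and the classical facts just listed. We do not spell out the changes needed for other symmetric planar lattices.
\end{rem}

\subsection*{Organization of the paper}
Section~\ref{sec:def} fixes notation. Section~\ref{sec:box} states a crossing estimate, Theorem~\ref{thm:cross}, and deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:arms} contains the arm estimates, and Section~\ref{sec:proof} proves Theorem~\ref{thm:cross}. The last subsection, which is not needed for Theorem~\ref{thm:main}, recovers the crossing estimate of \cite{KMS} in its original form.

\section{Definitions and notation}\label{sec:def}

\subsection{The model}
A configuration $\omega\in\{0,1\}^{\Z^2}$ declares a site $x$ \emph{open} if $\omega(x)=1$ and \emph{closed} otherwise. A \emph{path} is a self-avoiding sequence of sites with nearest-neighbour steps, and a \emph{$*$-path} may also take diagonal steps. The words adjacent, component and cluster always refer to nearest neighbours.

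Write $\Pp_p$ for the product measure of density $p$. Under $\Pp_{p,\delta}$, the configurations $\omega$ and $\sigma$ are independent, with laws $\Pp_p$ and $\Pp_\delta$. Sites with $\sigma(x)=1$ are called \emph{marked}. Let $\overline\omega$ be obtained from $\omega$ by closing its infinite open clusters. Then $\theta(p,\delta)$ is the $\Pp_{p,\delta}$-probability that the origin lies in an infinite open cluster of $\overline\omega\vee\sigma$.

\subsection{Further notation}
Distances are measured in the supremum norm $\|\cdot\|$. For integers $n\ge0$ and $1\le r\le s$, define the ball and the annulus
\[
\Lambda_n(x)=\{z\in\Z^2:\|z-x\|\le n\},\qquad
A(x;r,s)=\{z\in\Z^2:r\le\|z-x\|\le s\}.
\]
We drop $x$ when it is the origin. A \emph{crossing} of $A(x;r,s)$ is a path in this annulus whose ends are at distances $r$ and $s$ from $x$. Any path from distance at most $r$ to distance at least $s$ contains such a crossing. A horizontal (vertical) crossing of a rectangle is a path in it joining its left and right (top and bottom) sides. Crossings are not assumed to be open, and $*$-crossings are defined in the same way. The letter $C$ denotes a constant that may change from line to line.

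We use planar duality in the following form \cite[Chapter 2]{Kesten}. Consider a region bounded by a simple lattice cycle, divided into four consecutive arcs, and a set $V$ of sites. Exactly one of the following exists in the region: a path in $V$ joining the first and third arcs, or a $*$-path avoiding $V$ joining the second and fourth.

\begin{prop}[RSW; see \cite{Russo,SW} and {\cite[Chapters 5 and 6]{Kesten}}]\label{prop:rsw}
For each integer $a\ge1$, the $\Pp_{p_c}$-probability that $[0,an]\times[0,n]$ has an open horizontal crossing is bounded away from $0$, uniformly in $n\ge1$. The same is true of closed $*$-crossings.
\end{prop}

\section{A box-crossing estimate and its consequences}\label{sec:box}

\subsection{Crossings inside the burnt region}
Let
\[
R_n=[-2n,2n]\times[0,n],\qquad S_n=[-3n,3n]\times[0,n].
\]
For an open horizontal crossing $\Gamma$ of $S_n$, let $W(\Gamma)$ be the set of sites joined to $\Gamma$ by open paths in $S_n$. The \emph{thickened cluster} $K(\Gamma)$ consists of $W(\Gamma)$ and the sites of $S_n$ adjacent to it. Note that every open site of $K(\Gamma)$ lies in $W(\Gamma)$. Call $\Gamma$ \emph{$h$-central} if all its sites in $R_n$ have height between $h$ and $n-h$.

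\begin{thm}\label{thm:cross}
There are constants $\delta,C>0$ and $\alpha>2$ such that, for all integers $1\le h\le n/2$, the following holds with $\Pp_{p_c,\delta}$-probability at least $1-Cn^2h^{-\alpha}$. For every $h$-central open horizontal crossing $\Gamma$ of $S_n$, the set $K(\Gamma)$ contains a horizontal crossing of $R_n$ with no marked site.
\end{thm}

\subsection{Consequences for forest fires}
The applications to forest fires in \cite{KMS} rest on Theorem~4 of that paper, which is the following statement. Let $\chi$ be the union of the sets $K(\Gamma)$ over all open horizontal crossings $\Gamma$ of $S_n$.

\begin{cor}\label{cor:kms}
There are constants $\delta,\kappa,C>0$ such that, for all $n\ge1$,
\[
\Pp_{p_c,\delta}\bigl(\chi\ne\varnothing\text{ and $R_n$ has a vertical crossing whose sites in $\chi$ are all marked}\bigr)\le Cn^{-\kappa}.
\]
\end{cor}

We prove it in Section~\ref{sec:boundary}. The consequences drawn from it in \cite[Section 3]{KMS}, by means of \cite{BB04,BB06}, therefore follow unchanged. Among them is the non-existence of the infinite-parameter forest fire process on $\Z^2$.

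\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:cross}]
Take $\delta$ from Theorem~\ref{thm:cross} and fix $p>p_c$. Couple $\omega\le\omega'$ with laws $\Pp_{p_c}$ and $\Pp_p$, and let $\sigma$ be independent of both, with law $\Pp_\delta$.

Let $n$ range over $3,9,27,\dots$ and put $h=n/3$. Translate the pair $(S_n,R_n)$ by $(0,n)$ and rotate it about the origin by multiples of $\pi/2$, obtaining four copies. Let $G_n$ be the event that each of the four copies of $[-3n,3n]\times[h,2h]\subset S_n$ has an $\omega$-open crossing in the long direction. By Proposition~\ref{prop:rsw} and the Harris inequality, the probabilities of the $G_n$ are bounded away from $0$. These events depend on the disjoint sets $\Lambda_{3n}\setminus\Lambda_n$, so almost surely infinitely many occur.

The conclusion of Theorem~\ref{thm:cross} fails for one of the four copies with probability at most $Cn^{2-\alpha}$. This is summable over our values of $n$. Hence almost surely there is an $n$ for which $G_n$ occurs, the conclusion holds for all four copies, and an infinite cluster of $\omega'$ meets $\Lambda_n$.

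The four crossings given by $G_n$ form a connected set which separates $\Lambda_n$ from infinity, so they lie in that infinite cluster. Every site of their thickened clusters is then in the infinite cluster or adjacent to it. In either case it is closed in $\overline{\omega'}$. Thus each copy of $R_n$ is crossed in the long direction by a path that is closed in $\overline{\omega'}\vee\sigma$. These four paths separate the origin from infinity, and so $\theta(p,\delta)=0$.
\end{proof}

\section{Arm events}\label{sec:arms}

Consider the following events for the annulus $A(r,s)$, where closed crossings are understood to be $*$-crossings.
\begin{itemize}
\item $\cA_1(r,s)$: there is an open crossing or a closed crossing.
\item $\cA_5(r,s)$: there are five disjoint crossings which, in the cyclic order of their inner ends, are open, closed, closed, open, closed.
\item $\cA_2^{+}(r,s)$: there are an open crossing and a closed crossing, both in the upper half-plane.
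\end{itemize}

\begin{prop}\label{prop:arms}
There are constants $C,\lambda>0$ such that, for all $1\le r\le s$,
\[
\Pp_{p_c}(\cA_1(r,s))\le C(r/s)^{\lambda},\qquad
\Pp_{p_c}(\cA_5(r,s))\le C(r/s)^{2},\qquad
\Pp_{p_c}(\cA_2^+(r,s))\le C\,r/s .
\]
\end{prop}

The first bound is a standard consequence of Proposition~\ref{prop:rsw}. The other two are universal arm exponents: see \cite[Theorem 24]{Nolin}, combined with quasi-multiplicativity \cite[Proposition 17]{Nolin}, and \cite[Section 8.1]{Nolin} for the square lattice. The five-arm bound goes back to \cite{KSZ}. The half-plane bound is used only for Corollary~\ref{cor:kms}.

We also use Reimer's inequality \cite{Reimer}: if two events depend on finitely many sites, the probability that they are guaranteed by the states of two disjoint sets of sites is at most the product of their probabilities.

For positive integers with $s\ge2r$, let $\cB(r,s)$ be the event that
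\begin{quote}
$A(r,s)$ has two open crossings such that every path in $A(r,s)$ from one to the other contains at least two closed sites.
\end{quote}
For $s<2r$, let $\cB(r,s)$ be the sure event. We allow $\cB$ to be interrupted at one scale by setting
\[
\cB^*(r,s)=\bigcup_{\substack{t\in\{r,2r,4r,\dots\}\\ t\le s}}\cB(r,t)\cap\cB(4t,s)\qquad(s\ge r).
\]
This event depends only on the sites of $A(r,s)$. For $s<r$, let $\cB^*(r,s)$ be the sure event. The translates of these events by $x$ are written $\cB(x;r,s)$ and $\cB^*(x;r,s)$.

\begin{lemma}\label{lem:six}
There are constants $C_0\ge1$ and $\alpha>2$ such that $\Pp_{p_c}(\cB^*(r,s))\le C_0(r/s)^\alpha$ for all positive integers $r,s$.
\end{lemma}

\begin{proof}
Suppose that $s\ge2r$ and that $\cB(r,s)$ occurs. The two open crossings are disjoint. Shorten them so that only their ends are at distance $r$ or $s$ from the origin. They then cut the annulus into two regions.

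In either region, and for any site $z$, no path made of open sites and possibly $z$ joins the two crossings. By duality, the region contains a closed $*$-crossing of the annulus that avoids $z$. As $z$ is arbitrary, Menger's theorem gives two disjoint closed $*$-crossings in each region. Thus $\cA_5(r,s)$ and $\cA_1(r,s)$ occur on disjoint sets of sites, and Reimer's inequality gives
\[
\Pp_{p_c}(\cB(r,s))\le C(r/s)^{2+\lambda}.
\]
With a larger $C$, this also holds for $s<2r$.

The events $\cB(r,t)$ and $\cB(4t,s)$ are independent. A union bound over $t$ therefore gives, for $s\ge r$,
\[
\Pp_{p_c}(\cB^*(r,s))\le C\bigl(1+\log_2(s/r)\bigr)(r/s)^{2+\lambda}.
\]
Take $\alpha=2+\lambda/2$. The case $s<r$ is trivial.
\end{proof}

The dyadic union bound is the usual way of handling a defect on an arm; compare \cite[Proposition 18]{Nolin}.

\section{Proof of Theorem~\ref{thm:cross}}\label{sec:proof}

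\subsection{Plan of proof}
If the marked sites disconnect a thickened cluster, we extract a minimal cutset from them. We retain only one local property of this cutset, and then bound the probability that a given site belongs to any set with that property.

Let $\Lambda$ be a ball. A set $X\subset\Lambda$ of marked sites is \emph{admissible in $\Lambda$} if, for all $y\in X$ and $1\le r\le s$,
\[
\Lambda_s(y)\subset\Lambda\ \text{ and }\ A(y;r,s)\cap X=\varnothing
\quad\Longrightarrow\quad \cB^*(y;r,s)\text{ occurs}.
\]
Let $\cE_n(x)$ be the event that $x$ belongs to a set admissible in $\Lambda_n(x)$. Two facts are immediate from the definition. The event $\cE_n(x)$ depends only on $\omega$ and $\sigma$ in $\Lambda_n(x)$. If $X$ is admissible in $\Lambda$ and $\Lambda'\subset\Lambda$ is a ball, then $X\cap\Lambda'$ is admissible in $\Lambda'$.

\subsection{Two propositions}
Let $\Gamma$ be an open horizontal crossing of $S_n$. A \emph{cutset} of $K(\Gamma)$ is a set of sites that meets every horizontal crossing of $S_n$ contained in $K(\Gamma)$. It is \emph{minimal} if no proper subset is a cutset.

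\begin{prop}\label{prop:cut}
Let $X$ be a minimal cutset of $K(\Gamma)$ consisting of marked sites. Let $\Lambda\subset S_n$ be a ball that avoids the left and right sides of $S_n$. Then $X\cap\Lambda$ is admissible in $\Lambda$.
\end{prop}

\begin{prop}\label{prop:count}
With $\alpha$ as in Lemma~\ref{lem:six}, there are constants $\delta,C>0$ such that $\Pp_{p_c,\delta}(\cE_n(x))\le C(n+1)^{-\alpha}$ for all $n\ge0$ and $x\in\Z^2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:cross} from Propositions~\ref{prop:cut} and~\ref{prop:count}]
Suppose that the conclusion fails for an $h$-central crossing $\Gamma$. Every horizontal crossing of $S_n$ contains one of $R_n$, so the marked sites of $R_n$ form a cutset of $K(\Gamma)$. Choose a minimal cutset $X$ among its subsets.

Since $\Gamma\subset K(\Gamma)$, there is a site $x\in X\cap\Gamma$. It lies in $R_n$, at height between $h$ and $n-h$. Hence $\Lambda_h(x)$ is contained in $S_n$ and avoids its left and right sides. By Proposition~\ref{prop:cut}, $\cE_h(x)$ occurs. There are at most $10n^2$ choices of $x$, so Proposition~\ref{prop:count} bounds the probability of failure by $Cn^2h^{-\alpha}$.
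\end{proof}

\subsection{Proof of Proposition~\ref{prop:cut}}
Write $W=W(\Gamma)$ and $K=K(\Gamma)$. Let $y\in X$, and let $A=A(y;r,s)$ be disjoint from $X$, with $\Lambda_s(y)\subset\Lambda$. We must show that $\cB^*(y;r,s)$ occurs. All distances below are measured from $y$.

\smallskip
\emph{Step 1: two components of $K\cap A$ contain crossings of $A$.}
By minimality, some horizontal crossing of $S_n$ in $K$ meets $X$ only at $y$. Its two halves, running from $y$ to the left side and to the right side, each contain a crossing of $A$. These lie in different components of $K\cap A$. Otherwise we could bypass $y$ through $K\cap A$ and join the two sides in $K\setminus X$.

\smallskip
\emph{Step 2: it is enough to find open crossings in one component.}
The connected set $W$ comes within distance $1$ of $y$ and reaches the left side, so it contains a crossing $\tau$ of $A$. At least one of the two components from Step~1 does not contain $\tau$; call it $Q$. We claim that, for $r\le a\le b\le s$,
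\begin{equation}\label{eq:claim}
Q\text{ contains an open crossing of }A(y;a,b)\quad\Longrightarrow\quad\cB(y;a,b)\text{ occurs}.
\end{equation}
Indeed, $\tau$ supplies a second open crossing of $A(y;a,b)$, and both crossings lie in $W$. Suppose that a path in $A$ with at most one closed site joined them. Its open sites would belong to $W$, and its closed site, if any, would be adjacent to $W$. It would thus join $Q$ to $\tau$ within $K\cap A$, which is impossible.

\smallskip
\emph{Step 3: finding the open crossings.}
Let $t\le s$ be the largest of $r,2r,4r,\dots$ such that $Q$ contains an open crossing of $A(y;r,t)$, with $t=r$ if there is none. Then $\cB(y;r,t)$ occurs, by \eqref{eq:claim} or trivially. It remains to show that $\cB(y;4t,s)$ occurs, and for this we may assume that $s\ge8t$.

Since $Q$ contains a crossing of $A$, it has a site at distance $3t$. This site is in $W$ or adjacent to $W$, so $Q$ contains a site $w\in W$ at distance between $2t$ and $4t$. Follow a path in $W$ from $w$ to the left side of $S_n$, and stop when it first reaches distance $r$ or $s$. The stopped path is open and lies in $Q$. It cannot end at distance $r$, since it would then contain a crossing of $A(y;r,2t)$, contrary to the choice of $t$. So it ends at distance $s$ and contains a crossing of $A(y;4t,s)$. Now apply \eqref{eq:claim}. \qed

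\subsection{Proof of Proposition~\ref{prop:count}}
Put $M=2\cdot4^\alpha C_0$. Since $\alpha>2$, we can fix $\delta\in(0,1)$ such that
\begin{equation}\label{eq:delta}
8^{\alpha+1}M^2\delta\sum_{d\ge1}d^{1-\alpha}\le1 .
\end{equation}
Let $f(n)=\Pp_{p_c,\delta}(\cE_n(x))$, which does not depend on $x$. We prove by induction that
\[
f(n)\le M\delta\,(n+1)^{-\alpha}.
\]
Admissible sets consist of marked sites, so $f(n)\le\delta$. This settles $n=0$ and $n=1$.

Let $n\ge2$ and $m=\lfloor n/2\rfloor$. Suppose that $X\ni0$ is admissible in $\Lambda_n$. Choose a site $y$ of $X\cap\Lambda_m$ with the largest norm, and put $d=\|y\|$.

If $d=0$, then the origin is marked and $\cB^*(1,m)$ occurs. By Lemma~\ref{lem:six}, this has probability at most $\delta C_0m^{-\alpha}$.

If $d\ge1$, put $\ell=\lfloor(d-1)/2\rfloor$. The balls $\Lambda_\ell(0)$ and $\Lambda_\ell(y)$ are disjoint and lie in $\Lambda_{2d-1}\subset\Lambda_n$. Restricting $X$ to them shows that $\cE_\ell(0)$ and $\cE_\ell(y)$ occur. The event $\cB^*(2d,m)$ occurs too, because either $2d>m$ or $X$ avoids $A(2d,m)$. For fixed $y$, these three events depend on disjoint sets of sites and are therefore independent.

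There are $8d$ sites of norm $d$, and $\ell+1\ge d/2$. The induction hypothesis and Lemma~\ref{lem:six} give
\begin{align*}
f(n)&\le \delta C_0m^{-\alpha}+\sum_{d=1}^{m}8d\,\Bigl(M\delta\,(2/d)^{\alpha}\Bigr)^{2}\,C_0\,(2d/m)^{\alpha}\\
&=\delta C_0m^{-\alpha}\Bigl(1+8^{\alpha+1}M^2\delta\sum_{d=1}^m d^{1-\alpha}\Bigr).
\end{align*}
By \eqref{eq:delta} and $m\ge(n+1)/4$, this is at most $2\delta C_0m^{-\alpha}\le M\delta(n+1)^{-\alpha}$. \qed

\medskip
This completes the proofs of Theorems~\ref{thm:cross} and~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:kms}}\label{sec:boundary}
Let $1\le h\le n/2$ and $m=\lfloor n/2\rfloor$. Suppose that $S_n$ has an $h$-central open horizontal crossing and that the conclusion of Theorem~\ref{thm:cross} holds. Then $\chi$ contains an unmarked horizontal crossing of $R_n$. This meets every vertical crossing of $R_n$, so the event in the corollary does not occur.

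It remains to bound the probability that $S_n$ has an open horizontal crossing $\Gamma$ but no $h$-central one. Let $F$ be the set of sites of $R_n$ with height less than $h$ or greater than $n-h$. By duality, some vertical $*$-crossing of $S_n$ has all its sites closed or in $F$. It contains a subpath $\rho$, with closed interior sites, that runs from a site $u$ on the bottom side or in the lower part of $F$ to a site $v$ on the top side or in the upper part of $F$.

Extend $\rho$ by the vertical segments from $u$ down to the bottom side and from $v$ up to the top side. The crossing $\Gamma$ must meet one of these two segments. By symmetry, suppose that it meets the lower one, at a site $z$. Then $u\in F$, since otherwise that segment is the single closed site $u$.

Choose $w\in(h\Z\times\{0\})\cap R_n$ with $\|u-w\|<h$, so that also $\|z-w\|<h$. The interior of $\rho$ contains a closed $*$-crossing of $A(w;h,m)$. The two halves of $\Gamma$ on either side of $z$ contain two disjoint open crossings of this annulus. All three lie in the upper half-plane. Hence the translates by $w$ of $\cA_2^+(h,m)$ and $\cA_1(h,m)$ occur on disjoint sets of sites. By Reimer's inequality and Proposition~\ref{prop:arms}, this has probability at most $C(h/n)^{1+\lambda}$. There are at most $5n/h$ choices of $w$.

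The probability in the corollary is therefore at most
\[
Cn^2h^{-\alpha}+C(h/n)^{\lambda}.
\]
For large $n$, take $h=\lceil n^\gamma\rceil$ with a fixed $\gamma\in(2/\alpha,1)$. Small values of $n$ are absorbed in the constant. \qed

\end{document}
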